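\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Supersymmetric Wilson loops and \\ pseudoholomorphic discs in $\mathbb{H}^5\times S^5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\hs}{{*}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\im}{\mathrm{Im}\,}
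\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\maketitle

\begin{abstract}
We solve the asymptotic boundary problem for the pseudoholomorphic discs which are dual, in
the AdS/CFT correspondence, to supersymmetric Wilson loops. Every smooth embedded loop in
$\RR^4$ bounds a calibrated disc in $\HH^5\times S^5$ with renormalized area zero; this answers
a question of Dymarsky, Gubser, Guralnik and Maldacena. Every smooth knot in $S^3$ bounds a
disc in $\HH^4\times S^2$ which is pseudoholomorphic for the almost complex structure of Drukker,
Giombi, Ricci and Trancanelli. Finally, a loop which cuts a great two-sphere into regions of
unequal areas $A_1$ and $A_2$ bounds two such discs, with the renormalized areas
$\pm\sqrt{A_1A_2}$ predicted by two-dimensional Yang--Mills theory. The proofs rest on a
monotonicity inequality at infinity and a mod $2$ degree theory.
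\end{abstract}

\section{Introduction}
A closed curve in the sphere at infinity of hyperbolic space always bounds a complete minimal
surface, by the work of Anderson \cite{An}. String theory leads to a finer problem. The ambient
space is now the product of a hyperbolic space and a sphere, the boundary value in the sphere is
the unit tangent of the curve, and the surface must satisfy a {\it first order} system which
implies that it is minimal. Two such systems have received most of the attention. For both of
them, solutions have been known only for special contours or in perturbation theory. We show
here that both can be solved for every smooth embedded loop.

Let $D$ be the closed unit disc and $\hs$ the Hodge star on its $1$-forms. A {\it loop} always
means a smooth, oriented, embedded closed curve. The first system is due to Dymarsky, Gubser,
Guralnik and Maldacena \cite[(4.19), (4.20)]{DGGM}. In upper half-space coordinates
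$(x,z)\in\RR^n\times\RR^+$ on $\HH^{n+1}$, and with $\theta\in S^{n-1}$, it reads
\begin{equation}
dx = z\,\hs d\theta-\theta\,\hs dz .
\label{eq:Z}
\end{equation}
The second is due to Drukker, Giombi, Ricci and Trancanelli \cite[\S 3]{DGRT}. Regard $\HH^4$
as the hyperboloid $X_0=\sqrt{1+|X|^2}$, where $X$ is a quaternion, and $\theta\in S^2$ as an
imaginary quaternion. Up to orientation conventions, their system is
\begin{equation}
\im(\overline{X}\,dX)-\theta\times d\theta=\hs d(X_0\theta).
\label{eq:D}
\end{equation}
In either case, a {\it BPS disc spanning} a loop $\gamma$ is a smooth map from $D$ to the product
of the closed half-space (respectively, the closed Poincar\'e ball) with the sphere, which sends
the interior of $D$ to the interior and solves the system there, and whose first component
restricts to an orientation preserving diffeomorphism $\del D\to\gamma$. The boundary condition
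for $\theta$ then holds automatically. The renormalized area $\calA$ is the constant term in
the expansion of the area of the truncated disc, see (\ref{eq:ren}).

\begin{theorem}
\label{th:Z}
Every loop in $\RR^n$, $n\geq3$, is spanned by a BPS disc for (\ref{eq:Z}). If $n\geq4$, then
every point of $S^{n-1}$ is a value of $\theta$ on one of the discs spanning the given loop.
\end{theorem}

The physical case is $\gamma\subset\RR^4\subset\RR^6$, where the discs lie in $\HH^5\times S^5$.
It is proved in \cite{DGGM} that solutions of (\ref{eq:Z}) are calibrated and have $\calA=0$.
The existence question is posed in \S 5 of that paper and left open; the authors reduce it to a
nonlocal equation for the parametrization of $\gamma$, and solve this to first order for planar
deformations of a circle. Embeddedness cannot be dropped, see Remark \ref{re:imm}.

\begin{theorem}
\label{th:D}
Every loop in $S^3$, knotted or not, is spanned by a BPS disc for (\ref{eq:D}).
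\end{theorem}

\begin{theorem}
\label{th:S}
Suppose that the loop $\gamma$ lies in a great two-sphere and divides it into regions with areas
$A_1\neq A_2$. Then $\gamma$ is spanned by two BPS discs $u_\pm$ for (\ref{eq:D}) with
\[
\calA(u_\pm)=\pm\sqrt{A_1A_2}.
\]
\end{theorem}

For round circles these two discs were found by Drukker \cite{Dr}, and further explicit solutions
appear in \cite{DGRT} and \cite{KY}. The closest earlier result is that of Giombi, Pestun and
Ricci \cite{GPR}, who showed that $\calA$ is unchanged when a solution is deformed along an area
preserving deformation of $\gamma$. What is new in Theorem \ref{th:S} is that both solutions
exist, whatever the shape of the loop. We do not address uniqueness, nor whether $u_-$ minimizes.

The reason for expecting these results comes from gauge theory. According to Maldacena \cite{Ma},
a Wilson loop in $\mathcal{N}=4$ super Yang--Mills theory has expectation value governed, at
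large 't~Hooft coupling $\lambda$, by $\exp(-\sqrt{\lambda}\,\calA/2\pi)$. The system
(\ref{eq:Z}) belongs to the supersymmetric loops of Zarembo \cite{Za}, and (\ref{eq:D}) to those
of \cite{DGRT}; see \cite{DP} for the place of these two families in the classification of
supersymmetric loops. Zarembo's loops should have expectation value $1$, which calls for a
minimizer with $\calA=0$ for each contour. For loops on $S^2$, the expectation value conjectured
in \cite{DGRT}, and supported by Pestun's localization argument \cite{Pe}, is
$2I_1(\sqrt{\lambda'})/\sqrt{\lambda'}$ with $\lambda'=\lambda A_1A_2/4\pi^2$. The discs $u_\mp$
account for the two exponentials $e^{\pm\sqrt{\lambda'}}$ in the asymptotics of this Bessel
function.

Our method is degree theory, cf.\ White \cite{Wh}. For minimal surfaces with boundary at infinity,
the scheme of proving properness of the boundary map, with hemispheres as barriers, and then
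counting preimages is due to Alexakis and Mazzeo \cite{AM}. Fine \cite{Fi} carried it out for
minimal discs in $\HH^4$, where one must also avoid a degeneration of codimension two. The
estimates in those papers do not apply here because of the spherical factor. The main new point
is an inequality, Lemma \ref{le:mono}, which bounds the energy of $\theta$ in terms of $\gamma$
alone.

In \S 2 we write the two systems in a common form, and \S 3 contains the compactness theorem.
The degree is defined and computed in \S 4, which proves Theorem \ref{th:Z}. For (\ref{eq:D}),
spheres can bubble off at the centre of $\HH^4$; in \S 5 we show that a generic isotopy avoids
this, and prove Theorem \ref{th:D}. Loops on $S^2$ are the subject of \S 6.

\section{Preliminaries on BPS discs}
We write $\zeta=\zeta_1+i\zeta_2=re^{i\phi}$ for the coordinate on $D$, and subscripts $1$, $2$
on maps for partial derivatives. Our convention is that $\hs d\zeta_1=d\zeta_2$.

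\subsection{A common form of the equations}
Let $M_0=\RR^n$. For $0<\kappa\leq1$ set $n=3$, and let $M_\kappa$ be the group of unit
quaternions, embedded in $\RR^4$ by $x\mapsto(x-1)/\kappa$. This is a sphere of radius $1/\kappa$,
which tends to $\RR^3$ as $\kappa\to0$; convergence of loops is understood in $\calC^\infty$,
using this embedding. For a map $x$ into $M_\kappa$, define the $\RR^n$-valued $1$-form
$\sigma=\kappa^{-1}\bar x\,dx$ if $\kappa>0$, and $\sigma=dx$ if $\kappa=0$. A loop
$\gamma\subset M_\kappa$ has length $L$, arclength parameter $s$ and unit tangent
$\tau=\sigma(\gamma')\in S^{n-1}$.

Put $S=\kappa^{-1}\sinh\kappa z$ and $C=\cosh\kappa z$, so $S=z$ and $C=1$ when $\kappa=0$.
The metric $S^{-2}(dz^2+|\sigma|^2)$ is hyperbolic. Consider the system
\begin{equation}
\sigma=-\theta\,\hs dz+S\eta,\qquad \eta:=C\,\hs d\theta+\kappa S\,\theta\times d\theta .
\label{eq:bps}
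\end{equation}
For $\kappa=0$ this is (\ref{eq:Z}). For $\kappa=1$ it is (\ref{eq:D}), written in terms of
$X=x/S$ and $X_0=C/S$, and the other positive values of $\kappa$ differ from this only by
rescaling $z$. When $\kappa>0$, the coordinate in the Poincar\'e ball is $w=e^{-\kappa z}x$,
so $z=\infty$ at the {\it centre} $w=0$. We call a loop {\it good} if no BPS disc spanning it
passes through the centre; when $\kappa=0$ all loops are good.

Restricting (\ref{eq:bps}) to $\del D$, where $z=0$, gives
\begin{equation}
x=\gamma\circ s,\qquad \theta=\tau\circ s,\qquad s'(\phi)=-\del_rz>0 .
\label{eq:bc}
\end{equation}
With $E=\frac12|\nabla\theta|^2$ and $j=\theta\cdot(\theta_1\times\theta_2)$ (take $j=0$ if
$n>3$), we have $|j|\leq E$ and
\begin{equation}
|\eta|^2=e^{2\kappa z}(E-j)+e^{-2\kappa z}(E+j)\geq e^{-2\kappa z}|\nabla\theta|^2 .
\label{eq:eta}
\end{equation}

\begin{lemma}
\label{le:flat}
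Given any smooth $z$ and $\theta$ with $|\theta|=1$, define $\sigma$ by (\ref{eq:bps}). Then
\[
(d\sigma+\kappa\,\sigma\wedge\sigma)(\del_1,\del_2)
=SC\,(\Delta\theta+|\nabla\theta|^2\theta)-(\Delta z+SC|\eta|^2)\,\theta .
\]
\end{lemma}
\begin{proof}
For $\kappa=0$ both sides equal $z\Delta\theta-\theta\Delta z$. For $\kappa=1$, set $f=SC$,
$g=S^2$ and $B=\theta\times(z_1\theta_2-z_2\theta_1)$. Then
\begin{align*}
d\sigma(\del_1,\del_2)&=f\Delta\theta-\theta\Delta z+(f'-1)\nabla z\cdot\nabla\theta+g'B+2gj\,\theta,\\
2\,\sigma(\del_1)\times\sigma(\del_2)&=-2g\,\nabla z\cdot\nabla\theta-2fB
+2\big((f^2+g^2)j-fg|\nabla\theta|^2\big)\theta .
\end{align*}
Add these, using $f'=1+2g$, $g'=2f$, $g+g^2=f^2$ and $|\eta|^2=(1+2g)|\nabla\theta|^2-4fj$.
\end{proof}

A form $\sigma$ comes locally from a map $x$ precisely when $d\sigma+\kappa\,\sigma\wedge\sigma=0$.
Thus the integrability condition for (\ref{eq:bps}) is
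\begin{equation}
\Delta\theta=-|\nabla\theta|^2\theta,\qquad \Delta z=-SC|\eta|^2 .
\label{eq:sec}
\end{equation}
For $\kappa=0$ this is in \cite[\S 5]{DGGM}. Unlike (\ref{eq:bps}), the system (\ref{eq:sec})
does not degenerate at $z=0$. It says in particular that $\theta$ is a harmonic map and that $z$
is superharmonic.

\subsection{Conservation laws and convex hulls}
When $\kappa=0$, set $F=|x|^2+z^2$. It follows directly from (\ref{eq:Z}) that
\begin{equation}
z^{-2}dx=\hs d(\theta/z),\qquad z^{-2}dF=2\,\hs d(x\cdot\theta/z).
\label{eq:consZ}
\end{equation}
When $\kappa=1$ the corresponding identity involves the quaternion product:
\begin{equation}
X_0\,dX-X\,dX_0=\hs d(X\theta).
\label{eq:consD}
\end{equation}
Indeed, since $\eta\theta+S^{-1}d\theta=-CS^{-1}\hs\eta$, both sides are equal to
$x\,(C\eta-dz-CS^{-1}\theta\,\hs dz)/S$ where $X\neq0$. The identity is trivial on the interior
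of $\{X=0\}$, and so holds everywhere by continuity.

Let $f$ be any of the projective coordinates $x^i$, $F$, respectively $X^i/X_0$, and let $h=1/z$,
respectively $h=X_0$. These identities give
\begin{equation}
\mathrm{div}\,(h^2\nabla f)=0 .
\label{eq:div}
\end{equation}
The functions $h$ and $hf$ are linear coordinates on the hyperboloid, and (\ref{eq:div}) says that
the Laplacian of the position vector is a multiple of that vector. Hence the hyperbolic component
of a BPS disc is also harmonic, and in particular real analytic in the interior. By the maximum
principle, it maps each subregion of $D$ into the convex hull of the image of its boundary.

Next, $\eta(\del_\zeta)\cdot\eta(\del_\zeta)=-\theta_\zeta\cdot\theta_\zeta$, so the Hopf
differentials of the two components cancel. A BPS disc $u$ is therefore a branched minimal surface
for the product metric. We define
\begin{equation}
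\calA(u)=\lim_{\e\to0}\Big(\mbox{Area}\,\big(u|_{\{z\geq\e\}}\big)-L/\e\Big).
\label{eq:ren}
\end{equation}

\subsection{Behaviour at the centre}
\label{ss:centre}
Let $\kappa=1$. The part of (\ref{eq:D}) orthogonal to $\theta$ expresses $\hs d\theta$, and then
(\ref{eq:consD}) expresses $\hs dX$, as a linear function of $(dX,d\theta)$ whose coefficients are
smooth also at $X=0$. This exhibits (\ref{eq:D}) as the Cauchy--Riemann equation for a smooth
almost complex structure on $\HH^4\times S^2$, as in \cite{DGRT}.

Suppose that $X(0)=0$. By (\ref{eq:consD}), $dX=(\hs dX)\theta+O(|X|)$, so the leading term in the
Taylor series of the analytic map $X$ has the form $c\,(\zeta_1+\zeta_2\theta(0))^m$ for a
quaternion $c\neq0$. We record three consequences. The zeros of $X$ are isolated, hence finite in
number. The tangent planes of $X$ converge at $0$ to a plane $T_0\subset\RR^4$. Finally,
$\sigma=\im(X^{-1}dX)=m\,\theta(0)\,d\phi+O(1)$, so the component $S\eta$ of $\sigma$ orthogonal
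to $\theta$ is bounded near each zero.

\section{Compactness}
In this section $(\kappa,\gamma)$ ranges over a compact family of loops. The positive constants
$\delta_0$, $c$, $K$ depend only on this family, and the last two may change from line to line.

\begin{lemma}
\label{le:mono}
Every BPS disc spanning $\gamma$ satisfies, for $0<\delta\leq\delta_0$,
\[
\int_{\{z<\delta\}}|\nabla\theta|^2\leq K\delta^{1/2},\qquad \int_D|\nabla\theta|^2\leq K,
\qquad \int_{\{z<\delta_0\}}|\nabla z|^2+|\sigma|^2\leq K .
\]
\end{lemma}
\begin{proof}
Let $r_0$ be less than the radius of a tubular neighbourhood of $\gamma$. The disc avoids the open
half-space over any ball of radius $r_0$ disjoint from $\gamma$. A point at distance $d\leq r_0$
from $\gamma$ lies at depth $d$ in such a ball, and there the bounding hemisphere has height at
least $c\sqrt d$; a point further from $\gamma$ is the centre of such a ball. Hence, for a
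suitable $\delta_0$,
\begin{equation}
\mathrm{dist}\,(x,\gamma)\leq Kz^2\qquad\mbox{wherever } z\leq\delta_0 .
\label{eq:tube}
\end{equation}

Set $m(\delta)=\int_{\{z<\delta\}}SC|\eta|^2$. If $\delta$ is a regular value of $z$, then
(\ref{eq:bc}), (\ref{eq:sec}) and the divergence theorem give
\begin{equation}
\int_{\{z=\delta\}}|\nabla z|=L-m(\delta).
\label{eq:flux}
\end{equation}
In particular $m\leq L$. Since $|\sigma|^2=|\nabla z|^2+S^2|\eta|^2$ and $S\leq zC$, the third
assertion follows from the coarea formula.

Now let $\delta\leq\delta_0$ be a regular value. By (\ref{eq:tube}), $x$ maps $\{z=\delta\}$ to a
cycle which is homologous to $\gamma$ in the tube of radius $K\delta^2$. The pullback of $ds$ by
the nearest point projection is closed and has norm at most $1+K\delta^2$ there, so this cycle has
length at least $L-K\delta^2$. On the other hand $\eta\perp\theta$, so by (\ref{eq:bps}) its length
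is at most
\[
\int_{\{z=\delta\}}\sqrt{|\nabla z|^2+S^2|\eta|^2}
\leq\int_{\{z=\delta\}}\Big(|\nabla z|+\frac{S^2|\eta|^2}{2|\nabla z|}\Big)
\leq L-m(\delta)+\frac{\delta}{2}\,m'(\delta).
\]
Comparing the two bounds, we find that
\[
\big(m(\delta)/\delta^2\big)'\geq-K/\delta
\]
almost everywhere. Since $m$ is nondecreasing, this may be integrated from $\delta$ to $\delta_0$,
and gives $m(\delta)\leq K\delta^2(1+\log(\delta_0/\delta))\leq K\delta^{3/2}$. Finally, by
(\ref{eq:eta}),
\[
SC|\eta|^2\geq c\,\min(z,\delta_0)\,|\nabla\theta|^2 .
\]
Summing over the sets $\{2^{-i-1}\delta\leq z<2^{-i}\delta\}$ proves the first assertion, and the
second follows from this and $m\leq L$.
\end{proof}

\begin{proposition}
\label{pr:compact}
Suppose that $(\kappa_i,\gamma_i)\to(\kappa,\gamma)$ and that $u_i$ is a BPS disc spanning
$\gamma_i$. After composing with automorphisms of $D$, a subsequence converges to a BPS disc $u$
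spanning $\gamma$. The hyperbolic components converge smoothly on $D$, and the spherical components
converge smoothly away from the points which $u$ maps to the centre.
\end{proposition}

In particular, the set of loops which are spanned by a BPS disc is closed, and the set of good
loops is open.

\begin{proof}
Normalize $u_i$ so that three fixed points of $\del D$ are mapped to points trisecting $\gamma_i$.
Let $\chi$ be a cutoff function equal to $1$ on $[0,\delta_0/2]$ and to $0$ on $[\delta_0,\infty]$.
Using the Euclidean embedding of $M_\kappa$, set $\tilde x_i=\chi(z_i)x_i$ and
$\tilde z_i=\min(z_i,\delta_0)$. By Lemma \ref{le:mono} these have bounded Dirichlet energy. The
Courant--Lebesgue lemma provides, around each point of $\del D$, small circular crosscuts with
short image under $(\tilde x_i,\tilde z_i)$, and hence under $(x_i,z_i)$. As $\gamma$ is embedded,
the three point condition implies that the boundary values $\gamma_i\circ s_i$ are equicontinuous.
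The convex hull property, applied to the regions cut off by the crosscuts, then shows that the
maps $(x_i,z_i)$ are equicontinuous at the points of $\del D$. In particular, for each $\delta>0$
we have $z_i<\delta$ on a collar independent of $i$.

We claim next that
\begin{equation}
z_i\geq c\,(1-|\zeta|).
\label{eq:lower}
\end{equation}
If a subsequence of $\tilde z_i$ tended to $0$ in $L^1$, then by (\ref{eq:tube}) a weak limit of
$\tilde x_i$ would be an $H^1$ map from $D$ to the circle $\gamma$ with continuous trace of degree
one. There is no such map, since its Jacobian would vanish almost everywhere but have nonzero
integral. Thus $\int\tilde z_i\geq c$. Now $\tilde z_i$ is the Green potential of a positive
measure $\mu_i$, so $\int(1-|\zeta'|)\,d\mu_i(\zeta')\geq c$, and the Green function of $D$ is at
least $c(1-|\zeta|)(1-|\zeta'|)$. This proves (\ref{eq:lower}).

If $\kappa=0$, the convex hull property also bounds $x_i$ and $z_i$ from above. So in all cases the
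hyperbolic components are harmonic maps with uniformly bounded image on compact subsets of the open
disc. Such maps into a simply connected space of nonpositive curvature satisfy interior gradient
bounds \cite{Ch}, so a subsequence converges smoothly in the interior. The $\theta_i$ are harmonic
with bounded energy, so by \cite{SU} a subsequence converges, smoothly in the interior away from
a finite set, to a smooth harmonic map. The limit solves the first order system. Moreover, by
(\ref{eq:bps}) and (\ref{eq:eta}), $|\nabla\theta_i|$ is bounded near any interior point at which
the limit is not at the centre, so the convergence is smooth there.

It remains to treat a collar on which $z_i<\delta_0$. Suppose that the maximum of
$|\nabla\theta_i|+|\nabla z_i|$ over this collar is unbounded. Along a subsequence it is attained
at points tending to $\del D$; dilate around these points so that the maximum becomes $1$. By
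(\ref{eq:sec}), the Laplacians of the dilated maps are bounded. Since $z_i$ vanishes on the
boundary, it is locally bounded in $\calC^{1,\alpha}$. By (\ref{eq:bc}) the same is then true of
$s_i$, of the boundary values of $\theta_i$, and hence of $\theta_i$. The dilated maps therefore
subconverge locally in $\calC^1$. In the limit $z\equiv0$, by equicontinuity, and $\theta$ is
constant, by the first estimate in Lemma \ref{le:mono}. This contradicts the normalization.

The gradients are thus bounded on the collar. Applying Schauder estimates repeatedly in the same
order, first to $z_i$, then $s_i$, then $\theta_i$, we obtain bounds on all derivatives, and
(\ref{eq:bps}) gives those for $x_i$. Finally, $s'\geq c$ by (\ref{eq:lower}), so the limit
restricts to a diffeomorphism $\del D\to\gamma$.
\end{proof}

\section{The degree of a marked loop}

\subsection{A fixed point problem}
A {\it marking} of $\gamma$ is a continuous map $R:M_\kappa\to SO(n)$ such that
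$R(\gamma(s))\tau(s)\neq e_1$ for all $s$. For a good loop, let $\calM(\gamma,R)$ be the set of
BPS discs spanning $\gamma$ for which
\[
x(1)=\gamma(0),\qquad R(x(0))\,\theta(0)=e_1 .
\]
The union of these sets over a compact family of marked good loops is compact. Indeed, after the
reparametrizations in Proposition \ref{pr:compact}, a sequence of such discs subconverges smoothly
on $D$. The points at which $R(x)\theta=e_1$ cannot approach $\del D$, by (\ref{eq:bc}), so the
reparametrizations subconverge too.

A marking extends along any isotopy $\gamma_t$ in $M_\kappa$. To see this, use the homotopy
lifting property of $SO(n)\to S^{n-1}$ to define $R_t$ on $\gamma_t$ so that $R_t\tau_t$ is
independent of $t$, and then use homotopy extension.

\begin{proposition}
\label{pr:degree}
Each open and closed subset of $\calM(\gamma,R)$ has a degree in $\ZZ/2$, which is zero for the
empty set. If $(\kappa_t,\gamma_t,R_t)$ is a path of marked good loops, then all slices of an open
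and closed subset of $\bigcup_t\{t\}\times\calM(\gamma_t,R_t)$ have the same degree.
\end{proposition}
We write $\deg(\gamma,R)$ for the degree of the whole set $\calM(\gamma,R)$.
\begin{proof}
The equation for $s$ in (\ref{eq:bc}) gains derivatives, but it is subject to $n$ hidden
constraints, because a solution of (\ref{eq:sec}) always yields a {\it closed} curve. We compensate
for these with a parameter $b\in\RR^n$. Let $\tau_b(s)$ be the unit vector in the direction of
$\tau(s)+\overline{\gamma(s)}\,b\,\gamma(s)$, or of $\tau(s)+b$ if $\kappa=0$. Consider the curve
of length $L$ which starts at $\gamma(0)$ and has unit tangent $\tau_b$. The derivative of its
endpoint at $b=0$, in the right invariant trivialization, is
\begin{equation}
b\longmapsto\int_0^L\big(b-(b\cdot\tilde\tau)\tilde\tau\big)\,ds,
\label{eq:close}
\end{equation}
where $\tilde\tau=\gamma\tau\bar\gamma$, or $\tilde\tau=\tau$ if $\kappa=0$. This is positive
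definite unless $\tilde\tau$ is constant, i.e.\ unless $\gamma$ is a great circle. A great circle
is not good, as it is spanned by a totally geodesic disc through the centre with $\theta$ constant.
Hence there is a $b_0>0$, uniform on compact families, such that the curve is not closed when
$0<|b|<b_0$.

Let $(\theta,z,b)\in\calC^1(D,\RR^n)\times\calC^1(D)\times\RR^n$, with $z=0$ on $\del D$. Define
$\eta$ and $\sigma$ by (\ref{eq:bps}), put $\ell=\int_DSC|\eta|^2$, and let $x_*\in M_\kappa$ be the
point obtained by integrating $\sigma$ along the segment from $1$ to $0$, starting at $\gamma(0)$.
Let $\Psi=R(x_*)\theta(0)$. We work in the open set $\calU$ where
\[
|\theta|>\tfrac12,\quad z>0\mbox{ in the interior},\quad \del_rz<0\mbox{ on }\del D,
\quad \ell>0,\quad \Psi_1>0,\quad |b|<b_0 .
\]
With $N(\theta)=\theta/|\theta|$, define $\calK(\theta,z,b)=(\hat\theta,\hat z,\hat b)$ by
\begin{gather*}
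\Delta\hat z=-SC|\eta|^2,\qquad \hat z|_{\del D}=0,\qquad
\hat s(\phi)=-\frac L\ell\int_0^\phi\del_r\hat z,\\
\Delta\hat\theta=D^2N(\theta)(\nabla\theta,\nabla\theta),\qquad
\hat\theta|_{\del D}=\tau_b\circ\hat s,\qquad \hat b=b+(\ell-L,\Psi_2,\ldots,\Psi_n).
\end{gather*}
The map $\calK$ is continuous, jointly with $(\kappa,\gamma,R)$, and is locally bounded as a map to
$\calC^{1,\alpha}$. It is therefore locally compact.

We claim that the fixed points of $\calK$ are exactly the elements of $\calM(\gamma,R)$, with $b=0$.
Each such element is a fixed point by (\ref{eq:bc}) and (\ref{eq:sec}). Conversely, a fixed point is
smooth by elliptic regularity. The vector $v=\theta-N(\theta)$ is parallel to $\theta$, while
$\Delta v=-DN(\theta)\Delta\theta$ is orthogonal to $\theta$. Thus $|v|^2$ is subharmonic and
vanishes on $\del D$, so $|\theta|=1$ and (\ref{eq:sec}) holds. By Lemma \ref{le:flat}, $\sigma$
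comes from a map $x:D\to M_\kappa$ with $x(1)=\gamma(0)$. Since $\ell=L$, the restriction of $x$ to
$\del D$ is a closed curve of length $L$ with unit tangent $\tau_b$. Hence $b=0$ and this curve is
$\gamma$. Finally $\Psi=e_1$, and the claim is proved.

We define the degree to be the Leray--Schauder index of the given set of fixed points, modulo $2$.
The stated properties are those of this index for locally compact maps with compact fixed point
sets \cite{GD}.
\end{proof}

\subsection{The round circle}
\begin{proposition}
\label{pr:circle}
If $\kappa=0$, $\gamma$ is a unit circle and $R$ is a constant marking, then $\deg(\gamma,R)=1$.
\end{proposition}
\begin{proof}
Write $\RR^n=\CC\times\RR^{n-2}$, with $\gamma(s)=(e^{is},0)$, and correspondingly
$\theta=(\theta',\theta'')$. We first determine all BPS discs. By (\ref{eq:div}) and the maximum
principle, $x$ takes values in $\CC$ and $|x|^2+z^2=1$. By (\ref{eq:consZ}), there are constants
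$U\in\RR^{n-2}$ and $p\in\RR$ with $\theta''=zU$ and $x\cdot\theta'=pz$. Both $x$ and $\theta'$ have
degree one on $\del D$, so each has a zero. At a zero of $x$ we have $z=1$, whence $p=0$ and
$|U|\leq1$. At a zero of $\theta'$ we have $z|U|=1$, whence $|U|\geq1$. It follows that
$|\theta'|=|x|$ and $\theta'\perp x$. Thus $\theta'=ix$ near $\del D$, and everywhere by analyticity.

The map $P=(x,z)$ takes $D$ to the upper hemisphere, and the cancellation of Hopf differentials
reads $(1+z^{-2})P_\zeta\cdot P_\zeta=0$. So $P$ is conformal, and since it is a diffeomorphism on
the boundary, it is a conformal diffeomorphism. Conversely, such a $P$ and a unit vector $U$ give
the solution $\theta=(ix,zU)$ of Zarembo \cite{Za}, \cite[\S 4]{DGGM}. The vector $R^{-1}e_1$ does
not lie in $\CC\times\{0\}$, so the conditions $\theta(0)=R^{-1}e_1$ and $x(1)=1$ single out exactly
one of these solutions.

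It remains to show that this fixed point is nondegenerate, for then its index is $\pm1$. We
linearize the preceding arguments. Let $(\dot\theta,\dot z,\dot b)\in\ker(I-D\calK)$. The vector
$\dot v=(\theta\cdot\dot\theta)\theta$ has Laplacian orthogonal to $\theta$ and vanishes on $\del D$,
so $\theta\cdot\dot\theta=0$ and the linearization of (\ref{eq:sec}) holds. Hence
$\dot\sigma=d\dot x$, where $\dot x(1)=0$. Since $\dot\ell=0$, integrating $\dot\sigma$ over
$\del D$ shows that $\dot b$ is in the kernel of (\ref{eq:close}). So $\dot b=0$, and $\dot x$ is
tangent to $\gamma$ along $\del D$.

The last $n-2$ components of $\dot x$, and also $\dot F$, solve (\ref{eq:div}) and vanish on
$\del D$, so they vanish identically. By (\ref{eq:consZ}) there are constants $\dot U$, $\dot p$ with
$\dot\theta''=\dot zU+z\dot U$ and
\[
\dot x\cdot\theta'+x\cdot\dot\theta'=\dot p\,z,\qquad
\theta'\cdot\dot\theta'-x\cdot\dot x=-z^2\,U\cdot\dot U ;
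\]
the second equation combines $\dot F=0$ with $\theta\cdot\dot\theta=0$. Evaluating at the zero of $x$
gives $\dot p=U\cdot\dot U=0$. The two equations now say that $\dot\theta'-i\dot x$ is orthogonal to
both $x$ and $ix$, so $\dot\theta'=i\dot x$. The linearized relation between Hopf differentials
becomes $P_\zeta\cdot\dot P_\zeta=0$. Thus $\dot P$ is induced by an infinitesimal automorphism of
$D$ which vanishes at $1$. Finally, $\dot\theta(0)=0$ forces $\dot U=0$ and $\dot P(0)=0$, so this
infinitesimal automorphism vanishes at $0$ too, and is zero.
\end{proof}

\subsection{Loops in Euclidean space}
\begin{proposition}
\label{pr:euclid}
Let $\gamma\subset\RR^n$ be a loop. If $n\geq4$, then $\deg(\gamma,R)=1$ for every constant marking.
If $n=3$, then $\deg(\gamma,R)=1$ for some marking.
\end{proposition}
\begin{proof}
If $n\geq4$, there is a smooth isotopy from $\gamma$ to a unit circle. The unit tangents of the
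loops in this isotopy sweep out a set of measure zero in $S^{n-1}$. After a small perturbation, $R$
is therefore a marking of all of these loops, and Propositions \ref{pr:degree} and \ref{pr:circle}
apply.

Now let $n=3$. Choose a loop $s\mapsto R(\gamma(s))\in SO(3)$ with $R\tau=-e_1$. After adding a full
twist if necessary it is null-homotopic, so it extends to a marking $R$ on $\RR^3$. Regard $\gamma$
as a loop in $\RR^4$, with the marking $\tilde R=R\oplus1$, independent of $x^4$. The map $\calK$
for $n=4$ commutes with the involution which reverses the fourth components of $\theta$ and $b$,
and its restriction to the fixed subspace is the map $\calK$ for $n=3$. The indices of these two
maps agree modulo $2$. This is the usual form of Borsuk's theorem: after an equivariant finite
dimensional approximation and an equivariant perturbation, all fixed points are nondegenerate, and
those outside the fixed subspace occur in pairs.

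It therefore suffices to deform $\tilde R$ to a constant marking. Let $Q_t$, $0\leq t\leq1$, be the
rotation by $\pi t/2$ in the $(e_1,e_4)$-plane, with $Q_1e_4=e_1$. Each $Q_t\tilde R$ is a marking,
since $-Q_te_1\neq e_1$. Furthermore, $Q_1(R'\oplus1)$ is a marking for {\it any} continuous
$R':\RR^3\to SO(3)$, so we may finish by contracting $R$ to a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Z}]
Existence follows from Proposition \ref{pr:euclid}. When $n\geq4$, it shows that every point outside
the curve $\tau$ is a value of $\theta$. The remaining points are obtained as limits, by Proposition
\ref{pr:compact}.
\end{proof}

\begin{remark}
\label{re:imm}
An immersed plane curve with rotation number one and negative signed area is not spanned by any disc
solving (\ref{eq:Z}). As in the proof of Proposition \ref{pr:circle}, we would have $\theta''=zU$,
and $U\neq0$ because $\theta'$ has a zero. With $y=\theta'/z$, (\ref{eq:consZ}) gives
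$dx^1\wedge dx^2=(|y|^2+|U|^2)^{-2}dy^1\wedge dy^2$. Since $y$ is proper of degree one, the signed
area would equal $\pi/|U|^2$, cf.\ \cite[(5.39)]{DGGM}.
\end{remark}

\section{Discs through the centre of $\HH^4$}
We now set $\kappa=1$ and show that a generic isotopy consists of good loops.

\subsection{Infinitesimal deformations}
Fix a BPS disc $u=(w,\theta)$ with $w(0)=0$, spanning a loop $\gamma$ which is not a great circle,
and let $Z$ be the finite set of zeros of $w$. Let $\Lambda$ be the space of variations
$\dot u=(\dot w,\dot\theta)$, smooth on $D$, which solve the linearized equation and have $\dot z=0$
on $\del D$. By linearizing Lemma \ref{le:flat} and (\ref{eq:consD}), we see that these are Jacobi
fields for the harmonic map $u$. Write $\Pi(\dot u)$ for the component of $\dot w|_{\del D}$ normal
to $\gamma$, regarded as a vector field along $\gamma$. Finally, set $\ev(\dot u)=\dot w(0)$,
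$\Lambda_0=\ker\ev$ and $\calN=\ker\Pi$.

\begin{lemma}
\label{le:onto}
The map $\ev:\Lambda\to\RR^4$ is surjective.
\end{lemma}
\begin{proof}
On $D\setminus Z$, the linearization of (\ref{eq:sec}) is the triangular system
\begin{equation}
\calL\dot\theta=0,\qquad(\Delta+V)\dot z=\calL'\dot\theta .
\label{eq:lin}
\end{equation}
Here $\calL$ is the Jacobi operator of $\theta$, and $\calL'$ is of first order, with coefficients
bounded by a negative power of the distance $\rho$ to $Z$. The potential
$V=e^{4z}(E-j)+e^{-4z}(E+j)$ satisfies $0\leq V\leq e^{2z}|\eta|^2$, so it is bounded by
\S\ref{ss:centre}.

Let $T$ be either $\calL$ or $\Delta+V$, and let $q$ be a positive integer. If $f=O(\rho^q)$ is
smooth on $D\setminus Z$, then $Th=f$ has a smooth solution there with
$|h|+|\nabla h|=O(\rho^q)$. Indeed, $T$ is the Laplacian plus lower order terms with bounded
coefficients. With Dirichlet conditions it is therefore Fredholm on $L^4$ Sobolev spaces weighted at
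$Z$, for any nonintegral rate of vanishing \cite{LM}; we use the rate $q+3/2$. The finite dimensional
cokernel disappears once we allow arbitrary smooth boundary values. For an element annihilating this
larger range solves the adjoint equation on $D\setminus Z$ with zero Cauchy data on $\del D$, and so
vanishes by unique continuation.

The linearized equation is a linear Cauchy--Riemann system with smooth coefficients in the interior,
so near $0$ it has a solution $\dot u_0$ with any prescribed value $\dot w_0(0)$. Multiply
$(\dot\theta_0,\dot z_0)$ by a cutoff function which equals $1$ near $0$ and vanishes near the rest
of $Z$. By the previous paragraph we can correct first $\dot\theta$ and then $\dot z$, by terms
vanishing to as high an order as we wish at $Z$, to obtain a solution of (\ref{eq:lin}) on
$D\setminus Z$.

Define $\dot\sigma$ by linearizing the right side of (\ref{eq:bps}). By Lemma \ref{le:flat}, the form
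$x\dot\sigma\bar x$ is closed. Near $0$ it equals $d(\dot x_0\bar x)+O(\rho)$, and near the other
points of $Z$ it is $O(\rho)$. Its periods therefore vanish, so it has a primitive $\xi$. Put
$\dot x=\xi x$, i.e.\ $\dot w=(\xi-\dot z)w$. Then $\dot w-\dot w_0$ tends to zero at $0$, and $\dot w$
tends to zero at the other points of $Z$. Thus $\dot u$ is a continuous solution of the
Cauchy--Riemann system off a finite set, and hence is smooth.

To arrange that $\dot z=0$ on $\del D$, subtract $du(Y)$, where $Y$ is a holomorphic vector field
which vanishes at $0$ and has radial component $\dot z/\del_rz$ on $\del D$.
\end{proof}

Define the Neumann datum $\nu(s)\perp\tau(s)$ of $u$ by $\del_r\theta=s'\,(\nu\circ s)$ on $\del D$.
An element $\dot u\in\calN$ does not move $\gamma$, so it induces a variation
$\dot\nu(s)\perp\tau(s)$. The next identity is the counterpart here of the pairing between Dirichlet
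and Neumann data in the variation formul\ae\ for renormalized area in \cite{AM}.

\begin{lemma}
\label{le:green}
If $\dot u\in\calN$ and $W\in\Pi(\Lambda)$, then
$\int_\gamma(\bar\gamma W)\cdot(\tau\times\dot\nu)\,ds=0$.
\end{lemma}
\begin{proof}
Let $W=\Pi(\dot u_1)$. Choose a family of maps $u_\e$, $\e=(\e_1,\e_2)$, through $u$, with partial
derivatives $\dot u_1$ and $\dot u$ at $\e=0$. These solve (\ref{eq:bps}) up to $O(|\e|^2)$. After an
adjustment of this order, we may assume that $z=0$ on $\del D$, that $x|_{\del D}$ parametrizes a loop
depending only on $\e_1$, and that $\theta|_{\del D}$ is the unit tangent of this loop.

Let $\delta$ denote the exterior derivative in $\e$, and set $\Theta=\langle\delta u,\hs du\rangle$,
using the product metric. By Green's identity for Jacobi fields,
$\delta\Theta(\del_{\e_1},\del_{\e_2})|_{\e=0}$ is a closed $1$-form on the open disc. Near $\del D$
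put $\mu=\bar x\,\delta x$, so that $\delta\sigma=d\mu+2\sigma\times\mu$. We use
$dX_0=-S^{-2}dz$ and $\hs\eta=-C\,d\theta+S\,\theta\times\hs d\theta$ to compute that, up to
$O(|\e|^2)$,
\begin{align*}
\Theta&=S^{-2}(\delta z\,\hs dz+\mu\cdot\hs\sigma)+\delta\theta\cdot\hs d\theta\\
&=(\sigma\cdot\theta)\,\delta X_0-(\mu\cdot\theta)\,dX_0+S^{-1}\mu\cdot\hs\eta+\delta\theta\cdot\hs d\theta\\
&=\delta(X_0\,\sigma\cdot\theta)-d(X_0\,\mu\cdot\theta)+\Theta',
\end{align*}
where
\[
\Theta'=\mu\cdot\big(\theta\times(\hs d\theta-2C\eta)\big)+\delta\theta\cdot(\hs d\theta-C\eta).
\]
Hence, at $\e=0$, the integral of $\delta\Theta'$ over each circle $|\zeta|=r$ close to $\del D$
vanishes. The form $\Theta'$ is smooth up to $\del D$, where $C=1$ and $\eta=\hs d\theta$. Letting
$r\to1$, we conclude that
\[
\Xi=\int_{\del D}\mu\cdot(\theta\times\del_r\theta)\,d\phi
\]
satisfies $\delta\Xi=0$ at $\e=0$. The component of $\mu$ along $\theta$ does not contribute to $\Xi$.
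Thus $\Xi(\del_{\e_2})\equiv0$, while
$\Xi(\del_{\e_1})=\int_\gamma(\bar\gamma W)\cdot(\tau\times\nu_\e)\,ds$ when $\e_1=0$. The lemma
follows on differentiating in $\e_2$.
\end{proof}

\begin{lemma}
\label{le:uc}
If $\dot u\in\calN$ and $\dot\nu=0$, then $\ev(\dot u)$ lies in the plane $T_0$ of
\S\ref{ss:centre}.
\end{lemma}
\begin{proof}
On $\del D$ we have $\dot x=\gamma'\dot s$ for some function $\dot s$. Linearizing (\ref{eq:bc}) and
the definition of $\nu$ gives
\[
\dot z=0,\qquad\del_r\dot z=-\del_\phi\dot s,\qquad\dot\theta=\tau'\dot s,\qquad
\del_r\dot\theta=\del_\phi\big(\dot s\,(\nu\circ s)\big).
\]
These are the Cauchy data of $(Yz,Y\theta)$, for any vector field $Y$ which equals
$(\dot s/s')\del_\phi$ on $\del D$ and satisfies the Cauchy--Riemann equation along $\del D$.

We show that near some boundary point $Y$ can be chosen holomorphic. The Hopf differential
$H=\theta_\zeta\cdot\theta_\zeta\,d\zeta^2$ and its variation $\dot H$ are holomorphic, and along
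$\del D$ the Lie derivative of $H$ by $Y$ equals $\dot H$. If $H\not\equiv0$, pick a boundary point
where $H\neq0$. There this relation is a first order linear ordinary differential equation for $Y$
with holomorphic coefficients, and solving it extends $Y|_{\del D}$ holomorphically into $D$. If
$H\equiv0$, then $\dot H\equiv0$ too. Since $\gamma$ is not a great circle, $\tau'\neq0$ somewhere,
and near that point $\theta$ is a conformal diffeomorphism. We can then define $Y$ by
$\dot\theta=Y\theta$, and it is holomorphic because $\dot H=0$.

Now $(\dot\theta-Y\theta,\dot z-Yz)$ solves (\ref{eq:lin}) and has zero Cauchy data on an arc, so it
vanishes near that arc. Then $(\dot x-Yx)\bar x$ is constant, hence zero. It follows that
$\dot X\wedge\del_1X\wedge\del_2X=0$ on an open set, and so on the whole open disc by analyticity.
Let $\zeta\to0$ to conclude.
\end{proof}

\begin{proposition}
\label{pr:codim}
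The space $\Pi(\Lambda_0)$ has codimension at least two in the space of smooth normal vector fields
along $\gamma$.
\end{proposition}
\begin{proof}
Let $d=\dim\ev(\calN)$. By Lemma \ref{le:uc}, the fields $\dot\nu$, $\dot u\in\calN$, span a space of
dimension at least $d-2$. By Lemma \ref{le:green}, $\Pi(\Lambda)$ therefore has codimension at least
$d-2$. On the other hand, by Lemma \ref{le:onto},
\[
\Pi(\Lambda)/\Pi(\Lambda_0)\cong\Lambda/(\Lambda_0+\calN)\cong\RR^4/\ev(\calN)
\]
has dimension $4-d$.
\end{proof}

\subsection{Generic isotopies}
Let $\calP$ be a separable Hilbert space of smooth vector fields on $S^3$ which is continuously and
densely included in $\calC^\infty$. Let $\gamma_t:\RR/\ZZ\to S^3$ be a smooth isotopy, defined for $t$
near $[0,1]$, and for small $p\in\calP$ set
$\gamma_{t,p}=(\gamma_t+p\circ\gamma_t)/|\gamma_t+p\circ\gamma_t|$.

\begin{proposition}
\label{pr:generic}
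If no $\gamma_t$ is a great circle, then for a residual set of small $p$, all the loops
$\gamma_{t,p}$, $0\leq t\leq1$, are good.
\end{proposition}
\begin{proof}
A disc through the centre may be parametrized so that $w(0)=0$. By taking a countable union, it is
enough to rule out discs with $w\neq0$ on a fixed closed collar of $\del D$. Fix a large integer $k$,
and let $y=(w,\theta,f,t)$, where $w$ and $\theta$ are of class $H^k$, $w\neq0$ on the collar, and
$f\in H^{k-1/2}(\del D,\RR/\ZZ)$. Let $\calF(y,p)$ consist of the defects in the following redundant
list of equations:
\begin{itemize}
\item[(a)] (\ref{eq:D}) and (\ref{eq:consD}), multiplied by $(1-|w|^2)^2$ so that their coefficients
are polynomial, measured in $H^{k-1}$;
\item[(b)] the first equation in (\ref{eq:sec}) on $D$ and the second on the collar, in $H^{k-2}$;
\item[(c)] $w=\gamma_{t,p}\circ f$ and $\theta=\tau_{t,p}\circ f$ on $\del D$, in $H^{k-1/2}$, and
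$w(0)=0$.
\end{itemize}
This is a smooth map from a separable Hilbert manifold to a Hilbert space, and the discs in question
are zeros of it. In what follows we consider only these zeros.

At such a zero, $D_y\calF$ has finite dimensional kernel and closed range. Indeed, modulo norms of
lower order, $D_y\calF(\dot y)$ controls the following quantities in succession: $\dot z$ near
$\del D$, by (b) and (c); $\dot f$, by the restriction of (\ref{eq:bps}) to $\del D$; $\dot\theta$ on
$D$, by (b) and (c); $\dot x$ near $\del D$, by (\ref{eq:bps}); and $\dot w$ in the interior, by
(\ref{eq:consD}), which implies the elliptic system (\ref{eq:div}). Here we use that near $\del D$
the first equation in (a) is $4|w|^2$ times (\ref{eq:bps}). The same steps show that $\dot y$ is
smooth whenever $D_y\calF(\dot y)$ is.

We claim that the range of $D_p\calF$ is not contained in the range of $D_y\calF$. If it were, then
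because the latter is closed and $\calP$ is dense, every smooth normal field along $\gamma_{t,p}$
would lie in the sum of $\Pi(\Lambda_0)$ and the line spanned by the normal part of
$\del_t\gamma_{t,p}$. This contradicts Proposition \ref{pr:codim}.

Finally, consider the zeros at which $\dim\ker D_y\calF$ has a given value $d$. At one of these,
enlarge the range of $D_y\calF$ by one new vector from the range of $D_p\calF$, and compose $\calF$
with the orthogonal projection onto the resulting closed subspace. The composition is a submersion
near this point. Its zero set is locally a manifold, on which the projection to $\calP$ is Fredholm of
index $d-1$. Every nearby zero of $\calF$ with the same $d$ lies in this manifold, and is a critical
point of the projection, since the kernel there has dimension at least $d$. The critical values of a
smooth Fredholm map between separable Banach manifolds form a meagre set \cite{Sm}. Countably many
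such neighbourhoods cover all the zeros, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Choose a loop in $\RR^3$ with the same oriented knot type as $\gamma$, and give it a marking of degree
$1$ by Proposition \ref{pr:euclid}. For small $\kappa>0$, lift this loop to the part of $M_\kappa$ near
$\RR^3$, and pull back the marking, using the orthogonal projection $\RR^4\to\RR^3$. Since goodness is
an open condition, the lift $\gamma_0$ is good and has degree $1$. Fix this $\kappa$. Neither goodness
nor the existence of a BPS disc is affected by rescaling $M_\kappa$ to the unit sphere.

Join $\gamma_0$ by an isotopy $\gamma_t$ containing no great circle to a loop $\gamma_1$ as close as we
please to $\gamma$. Choose $p$ as in Proposition \ref{pr:generic}, and so small that the loops
$\gamma_{0,tp}$, $0\leq t\leq1$, are good. Extend the marking along the resulting path of good loops
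from $\gamma_0$ to $\gamma_{1,p}$. By Proposition \ref{pr:degree}, $\gamma_{1,p}$ is spanned by a BPS
disc. Thus $\gamma$ is a limit of loops spanned by BPS discs, and Proposition \ref{pr:compact}
finishes the proof.
\end{proof}

\section{Renormalized area for loops on $S^2$}
The system (\ref{eq:D}) is invariant under $X\mapsto q_1Xq_2$, $\theta\mapsto\bar q_2\theta q_2$ for unit
quaternions $q_1$, $q_2$, so we may take the great sphere to be the unit sphere of imaginary
quaternions. Let $\omega$ be the area form of $S^2$, and $A$ the area of the region to the left of
$\gamma$. The conserved quantity $a$ below appears in \cite{DGRT} and \cite{GPR}. We give a direct
computation of $\calA$ which needs no family of solutions.

\begin{proposition}
\label{pr:area}
For any BPS disc spanning $\gamma\subset S^2$, the function $a=X\cdot\theta$ is constant, the number
$k=\frac1{2\pi}\big(\int_D\theta^*\omega-L\big)$ is an integer, and
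\[
2\pi-A=\frac{2\pi k\,a}{\sqrt{1+a^2}},\qquad\calA=\frac{2\pi k}{\sqrt{1+a^2}} .
\]
In particular, $\gamma$ is good if $A\neq2\pi$.
\end{proposition}
\begin{proof}
The convex hull property gives $\re X=0$, and then the real part of (\ref{eq:consD}) shows that $a$ is
constant. The system becomes
\begin{equation}
X\times dX+\theta\times d\theta=-\hs d(X_0\theta).
\label{eq:S2}
\end{equation}
Write $X=a\theta+\rho\,e$ with $\rho\geq0$ and $e$ a unit vector orthogonal to $\theta$, so that
$X_0^2=1+a^2+\rho^2$. By analyticity, $\rho>0$ on a dense open set. There we put $f=\theta\times e$ and
\[
\alpha=e\cdot d\theta,\qquad\beta=f\cdot d\theta,\qquad\psi=f\cdot de .
\]
These satisfy $d\beta=\alpha\wedge\psi$ and $d\psi=-\alpha\wedge\beta=-\theta^*\omega$. The induced
metric $|dX|^2-dX_0^2+|d\theta|^2$ is the sum of the squares of
\[
\eta_1=\frac{d\rho}{X_0},\qquad\eta_2=\rho\psi+a\beta,\qquad\eta_3=\beta,\qquad
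\eta_4=X_0\alpha+\frac{a\,d\rho}{X_0},
\]
and the components of (\ref{eq:S2}) along $\theta$ and $f$ say that $\eta_2=-\hs\eta_1$ and
$\eta_4=-\hs\eta_3$. Hence the area form is
\begin{equation}
\eta_2\wedge\eta_1+\eta_4\wedge\eta_3=-d(X_0\psi),
\label{eq:areaform}
\end{equation}
and in addition
\begin{equation}
d\Big(\frac{\rho\beta-a\psi}{X_0}\Big)=\frac{\eta_1\wedge\eta_3-\eta_2\wedge\eta_4}{X_0^2}=0 .
\label{eq:closed}
\end{equation}

The frame $(e,f,\theta)$ is smooth up to $\del D$, where $e=\gamma$, $\theta=-\gamma\times\gamma'$ and
$f=-\gamma'$. Thus $\psi=-ds$ on $\del D$, while $-\beta$ is the geodesic curvature of $\gamma$ times
$ds$, so $\int_{\del D}\beta=A-2\pi$ by the Gauss--Bonnet theorem. For small $\e$ and
$D_\e=\{z\geq\e\}$, the quantity $\int_{\del D_\e}\psi+\int_{D_\e}\theta^*\omega$ is $2\pi$ times the
Euler number of $\theta^*TS^2$ relative to $e$. Letting $\e\to0$, we see that this Euler number is $k$.

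The forms $\rho\beta$ and $\rho^2\psi$ extend smoothly across $\{\rho=0\}$. If $G$ is a smooth function
of $\rho^2$, then Stokes' theorem for the smooth form $(G-G(0))\psi$ gives
\[
\int_{D_\e}d(G\psi)=\int_{\del D_\e}G\psi-2\pi k\,G(0).
\]
Apply this to (\ref{eq:closed}) and let $\e\to0$. Since $\rho/X_0\to1$ and $1/X_0\to0$, the result is
the first formula. Applied to (\ref{eq:areaform}), it shows that the area of $D_\e$ is
\[
2\pi k\sqrt{1+a^2}+\int_{\del D_\e}\Big(\hs d\log\rho+\frac{aX_0}{\rho}\,\beta\Big).
\]
Now $\rho^2=\sinh^{-2}z-a^2$, and $m(\e)=O(\e^2)$ because the disc is smooth up to the boundary. So by
(\ref{eq:flux}), the first term in the integral contributes $L/\e+O(\e)$. Therefore
\[
\calA=2\pi k\sqrt{1+a^2}-a(2\pi-A)=\frac{2\pi k}{\sqrt{1+a^2}} .
\]
If $X$ vanishes somewhere, then $a=0$, and so $A=2\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:S}]
Reversing the orientation of $D$ and the sign of $\theta$ preserves (\ref{eq:D}) and $\calA$, and reverses
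$\gamma$. We may thus assume that $A<2\pi$. Shrink the region on the left of $\gamma$ within itself to a
small round disc. Up to symmetry, the boundary of this disc is the lift to some $M_\kappa$ of a unit
circle in $\RR^3$, and we continue the path by letting $\kappa\to0$. By Proposition \ref{pr:area}, every
loop along the way is good.

The function $k=\frac1{2\pi}\big(\int_D\theta^*\omega-\kappa L\big)$ is continuous on the set of discs over
this path, and is an integer when $\kappa>0$. When $\kappa=0$, the proof of Proposition \ref{pr:circle}
shows that there are two discs up to reparametrization, corresponding to $U=\pm1$. Their spherical
components are diffeomorphisms onto opposite hemispheres with the same oriented boundary, so $k$ takes the
values $1$ and $-1$ on them.

Fix either value. Choose a constant marking of the circle which selects the corresponding disc, and extend
it along the path as in the proof of Theorem \ref{th:D}. The marked discs with the chosen value of $k$ form
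an open and closed set, which has degree $1$ at $\kappa=0$. By Proposition \ref{pr:degree}, $\gamma$ is
spanned by a disc with this value of $k$. For $k=\pm1$, Proposition \ref{pr:area} shows that $\calA$ has the
sign of $k$ and that
\[
\calA^2=4\pi^2-(2\pi-A)^2=A(4\pi-A)=A_1A_2 . \qedhere
\]
\end{proof}

\end{document}
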